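\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}^d(c)}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Disks with circular boundary in any codimension]{Disks with parallel mean curvature vector and circular boundary in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a simply connected space form of any dimension, we show that an immersed compact disk with parallel mean curvature vector that spans a circle once is embedded and totally umbilical. We also find all such disks that span a circle twice. They form an explicit one-parameter family of minimal disks in a $4$-sphere, which contains one half of the Veronese sphere.
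\end{abstract}

\maketitle

\section{Introduction}

Hopf's theorem states that the immersed spheres of constant mean curvature in a three-dimensional space form are round. Its counterpart for surfaces with boundary, a problem of Gulliver and Kusner, was settled only recently: an immersed disk of constant mean curvature bounded by a circle is totally umbilical. This is due to Espinar \cite{Esp} and to Maximo and Nunes \cite{MN} in $\R^3$, and to L\'opez \cite{Lop} in $\Sp^3$ and $\mathbb H^3$. Bueno \cite{Bue} has obtained the analogous result in the homogeneous three-manifolds with four-dimensional isometry group.

All these results are in codimension one. In higher codimension the natural hypothesis is that the mean curvature vector be parallel in the normal bundle. Hopf's theorem is then false, since $\Sp^4$ contains many minimal spheres that are not totally geodesic \cite{Bry}. We show that the theorem for disks remains true.

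Let $\M$ be $\Sp^d$, $\R^d$ or $\mathbb H^d$ for $c=1,0,-1$, where $d\ge3$. Throughout, $M$ is a smooth surface diffeomorphic to the closed disk, and immersions are smooth and of rank two up to the boundary.

\begin{theorem}\label{thm:A}
Let $x\colon M\to\M$ be an immersion with parallel mean curvature vector that maps $\partial M$ diffeomorphically onto a circle. Then $x$ is an embedding, and its image is a disk in a totally umbilical surface of $\M$.
\end{theorem}

For $d=3$ this is the theorem of \cite{Esp,MN,Lop}. The essential new case is that of minimal disks in spheres of dimension at least four. It occurs in all three geometries, because $\R^d$ and $\mathbb H^d$ contain totally umbilical spheres. For free and capillary boundary conditions, results in higher codimension are due to Fraser and Schoen \cite{FS} and to Gao and Zhu \cite{GZ}.

If we only assume that $x(\partial M)$ lies in a circle, then $\partial M$ covers the circle some number $k\ge1$ of times. For $k=2$ new disks appear, and we determine all of them. For $\lambda>0$ define $v_\lambda\colon\{|z|\le1\}\to\Sp^4\subset\R\times\C\times\C$ by
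\[
v_\lambda(z)=\frac{\big(3\lambda^2|z|^2+3|z|^4-1-\lambda^2|z|^6,\ \ 2\sqrt3\,z^2(1+\lambda^2|z|^2),\ \ 2\sqrt3\,\lambda z(1-|z|^4)\big)}{1+3\lambda^2|z|^2+3|z|^4+\lambda^2|z|^6}.
\]
These are pieces of known equivariant minimal spheres \cite{Bry,Eji}, and $v_1$ is one half of the Veronese sphere. On $|z|=1$ they all equal $(\frac12,\frac{\sqrt3}2z^2,0)$, a circle of radius $\pi/3$ covered twice.

\begin{theorem}\label{thm:B}
Let $x\colon M\to\M$ be an immersion with parallel mean curvature vector such that $x|_{\partial M}$ is a double covering of a circle. Then $x(M)$ lies in a totally umbilical $4$-sphere of $\M$, possibly $\M$ itself. When this sphere is rescaled to radius one, $x$ coincides, up to an isometry and a reparametrization, with $v_\lambda$ for exactly one $\lambda>0$.
\end{theorem}

In particular there is no such disk if $d=3$, or in $\R^4$ or $\mathbb H^4$. In $\Sp^d$, $d\ge4$, a doubly covered circle bounds an immersed minimal disk if and only if its radius is $\pi/3$. For $k\ge3$ we give examples (Remark~\ref{rem:k}) but no classification.

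As in \cite{MN,Lop}, we associate closed plane curves with the conormal and compute their signed areas. A related isoperimetric argument for harmonic maps into $\Sp^2$ appears in \cite{GHHLW}. For minimal disks in $\Sp^d$ the area formula is one entry of a matrix identity, which expresses the non-local conservation law of L\"uscher and Pohlmeyer \cite{LP}. This entry suffices when $k=1$. When $k=2$ the lowest Fourier mode has the wrong sign, and we control it with the other entries and with an inequality for mixed areas (Lemma~\ref{lem:mixed}). For $d=3$ we obtain the identities from the holonomy of the classical family of flat connections of the surface (see \cite{Bob}). The idea of using holonomy in this problem is Espinar's \cite{Esp}, who works with one member of the family.

Both theorems are deduced from a statement about the boundary. Let $\theta$ be the angle along the circle. Decompose the outward unit conormal into its component $n\in\R$ in the radial direction of the circle and its component $s\in\R^{d-2}$ normal to a totally geodesic surface containing the circle.

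\begin{theorem}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:A} or~\ref{thm:B}, assume that $d=3$ or that $x$ is minimal. Then $n$ is constant, and one of the following holds.
\begin{enumerate}
\item[(a)] $s$ is constant.
\item[(b)] $c=1$, $d\ge4$, $k=2$, the circle has radius $\pi/3$, $|n|<1$, and
\[
s=\sqrt{1-n^2}\,\big(\cos\tfrac\theta2\,E+\sin\tfrac\theta2\,E'\big)
\]
for some orthonormal $E,E'\in\R^{d-2}$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:prelim} we fix the notation and prove the boundary identities and three inequalities. Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}, and Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:AB}.

\section{Preliminaries}\label{sec:prelim}

Let $E_0,\dots,E_d$ be the standard basis of $\R^{d+1}$. We realize $\M$ as the unit sphere, the hyperplane $X_0=1$, or the upper unit hyperboloid. Put $e_r=\cos\theta\,E_1+\sin\theta\,E_2$. After an isometry the circle is $\kappa E_0+r\,e_r$, where $(\kappa,r)$ is $(\cos\rho,\sin\rho)$, $(1,\rho)$ or $(\cosh\rho,\sinh\rho)$, and $\rho$ is its radius. We take $\rho\le\pi/2$ if $c=1$. Thus
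\[
\kappa\ge0,\qquad \kappa^2+cr^2=1 .
\]
A prime denotes $d/d\theta$. The vectors $\partial_\rho=-crE_0+\kappa e_r$, $t=e_r'$, $E_3,\dots,E_d$ form an orthonormal frame along the circle. For the Levi-Civita connection of $\M$,
\begin{equation}\label{eq:frame}
\nabla_t\partial_\rho=\frac\kappa r\,t,\qquad \nabla_tt=-\frac\kappa r\,\partial_\rho,\qquad \nabla_tE_\alpha=0\quad(\alpha\ge3).
\end{equation}
The outward unit conormal is
\[
\mu=n\,\partial_\rho+s,\qquad s=\sum_{\alpha\ge3}s^\alpha E_\alpha,\qquad n^2+|s|^2=1 .
\]
We orient $M$ so that $(\mu,t)$ is positive. Since $k\in\{1,2\}$, we may regard $n$ and $s$ as smooth functions on $\T=\R/4\pi\mathbb Z$. If $k=1$ this amounts to running through $\partial M$ twice.

For a bounded measurable function $f$ on $\T$, with values in $\R$ or in a Euclidean space, we write $[f]$ for its mean and
\[
f=\sum_{m\in\mathbb Z}f_m\,e^{im\theta/2}.
\]
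We call $f$ \emph{closed} if $[f e^{i\theta}]=0$, that is, $f_{\pm2}=0$. Terms with $m=\pm2$ are omitted from all sums in which they would be undefined. If $f$ is real and closed, the equation $h''+h=f$ has a solution $h\in C^{1,1}(\T)$, unique up to a linear combination of $\cos\theta$ and $\sin\theta$. We call $h$ a \emph{support function} of $f$. The closed plane curve $\gamma=h'e_r-h\,t$ satisfies $\gamma'=fe_r$, and we set
\[
W(f):=[\det(\gamma,\gamma')]=[hf]=[h^2-h'^2]=\sum_{m\in\mathbb Z}\frac{4}{4-m^2}\,|f_m|^2 .
\]
The isoperimetric inequality for the signed area of $\gamma$ gives
\begin{equation}\label{eq:iso}
|W(f)|\le2\,[\,|f|\,]^2 .
\end{equation}
For vector-valued $f$, $W(f)$ is the sum over the components. We also use
\[
G(f):=\sum_{m\ge1}\frac{m^2}{m^2-4}\,|f_m|^2,\qquad R(f):=\sum_{m\ge3}\frac{|f_m|^2}{m^2-4},
\]
so that
\begin{equation}\label{eq:WGR}
W(f)=[\,|f|^2]-2G(f)=|f_0|^2+\tfrac83|f_1|^2-8R(f).
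\end{equation}
A dot denotes the complex bilinear extension of the Euclidean product.

\begin{lemma}[Identities for minimal disks]\label{lem:min}
Suppose that $c=1$, $\kappa\ne0$ and $x$ is minimal. Then $n$ and $s$ are closed and $s_0=0$. If $S$ is a primitive of $s$ and $w_m=(m^2-4\kappa^2)/(m^2-4)$, then
\begin{enumerate}
\item[(a)] $W(n)+r^2W(s)=1$;
\item[(b)] $S\cdot s$ and $nS$ are closed;
\item[(c)] $\sum_{m\ge1}\frac{w_m}{m}\operatorname{Im}\big(s_m\overline{s_m}^{\,T}\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the one-form $j=x\,dx^T-dx\,x^T$, with values in the skew-symmetric matrices. Since $x^Tdx=0$, we have $j\wedge j=-dx\wedge dx^T=-\frac12dj$. Since $\Delta x=-2x$, the form $*j$ is closed. So $*j=dP$ on the disk $M$, with $P$ skew-symmetric. Now $dP\wedge dP=j\wedge j$, and Stokes' theorem gives
\[
\int_{\partial M}P\,dP=-\frac12\int_{\partial M}j .
\]
Write $u\wedge v=uv^T-vu^T$ for vectors $u,v$. The mean of $j(\partial_\theta)=r\,x\wedge t$ is $r^2E_1\wedge E_2$. Hence
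\begin{equation}\label{eq:matrix}
\sum_{l=0}^d\,[P_{al}P_{bl}']=\frac{r^2}{2}\,(E_1\wedge E_2)_{ab},\qquad 0\le a,b\le d .
\end{equation}
Along the boundary,
\[
P'=r\,x\wedge\mu=r\,\big(n\,E_0\wedge e_r+\kappa\,E_0\wedge s+r\,e_r\wedge s\big).
\]
As $P$ is periodic, $n$ and $s$ are closed and $s_0=0$. Let $\gamma$ and $\gamma^\alpha$ be closed plane curves with derivatives $ne_r$ and $s^\alpha e_r$. Up to additive constants, which do not affect \eqref{eq:matrix}, we have for $i=1,2$ and $\alpha,\beta\ge3$
\[
P_{0i}=r\gamma_i,\qquad P_{0\alpha}=r\kappa S^\alpha,\qquad P_{i\alpha}=r^2\gamma^\alpha_i,\qquad P_{12}=P_{\alpha\beta}=0 ,
\]
where $\gamma_i,\gamma^\alpha_i$ denote coordinates. The entry $(1,2)$ of \eqref{eq:matrix} is (a). The entries $(0,i)$ and $(\alpha,i)$ read $[(S\cdot s)\,e_r]=0$ and $[S^\alpha n\,e_r]=0$, which is (b). The entry $(\alpha,\beta)$ is $\kappa^2[S^\alpha s^\beta]+r^2[\gamma^\alpha\cdot(\gamma^\beta)']=0$. By Parseval's identity,
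\[
[S^\alpha s^\beta]=\sum_{m\ge1}\frac4m\operatorname{Im}\big(s^\alpha_m\overline{s^\beta_m}\big),\qquad
[\gamma^\alpha\cdot(\gamma^\beta)']=\sum_{m\ge1}\frac{4m}{m^2-4}\operatorname{Im}\big(s^\alpha_m\overline{s^\beta_m}\big).
\]
Since $\kappa^2+r^2=1$, this gives (c).
\end{proof}

When $d=3$ we regard $s$ as a real function. We orient $\mathbb M^3(c)$ by $(\partial_\rho,t,E_3)$ and let $H$ be the constant mean curvature for the unit normal $N$ given along $\partial M$ by
\begin{equation}\label{eq:N}
N=\mu\times t=nE_3-s\,\partial_\rho .
\end{equation}

\begin{lemma}[Identities in dimension three]\label{lem:three}
Suppose that $d=3$. Then $n$ and $s$ are closed, and
\begin{enumerate}
\item[(a)] $\kappa s_0=Hr$;
\item[(b)] $W(n)+cr^2W(s)=1-H^2r^2$;
\item[(c)] if $\kappa\neq0$ and $S$ is a primitive of $\sigma=s-s_0$, then $S\sigma$ is closed.
\end{enumerate}
\end{lemma}

Part (a) is the usual flux formula. For $k=1$, part (b) is equivalent to the main identities of \cite{MN} and \cite{Lop}.

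\begin{proof}
Put $\beta=Hr$ and $L=4\pi$. For $a,b\in\C$ consider, on $x^*T\mathbb M^3(c)\otimes\C$, the connection
\[
\widehat\nabla Y=\nabla Y+\xi\times Y,\qquad \xi=r^{-1}(a\,dx-b\,N\times dx).
\]
In positive conformal coordinates $(u,v)$ we have $r\xi(\partial_u)=ax_u-bx_v$, $r\xi(\partial_v)=ax_v+bx_u$ and $\nabla_ux_u+\nabla_vx_v=2H\,x_u\times x_v$. The curvature of $\nabla$ on $(\partial_u,\partial_v)$ is the cross product with $-c\,x_u\times x_v$. So the curvature of $\widehat\nabla$ is the cross product with
\[
r^{-2}\,(a^2+b^2+2\beta b-cr^2)\;x_u\times x_v .
\]
For small $b$ let $\omega=(1-2\beta b-b^2)^{1/2}$, the root close to $1$. Then $\widehat\nabla$ is flat whenever
\begin{equation}\label{eq:conic}
a^2=\omega^2-\kappa^2 .
\end{equation}
In that case its holonomy along $\partial M$ is trivial, because $M$ is a disk.

By \eqref{eq:frame}, the coordinates $y$ of a parallel field in the frame $(\partial_\rho,t,E_3)$ satisfy $y'=-\Omega\times y$, with $\Omega=(bn,\,a,\,\kappa+bs)$. Under \eqref{eq:conic}, the vectors $(1,0,0)$, $(0,\kappa,-a)/\omega$, $(0,a,\kappa)/\omega$ form a matrix in $SO(3,\C)$. In this basis $\Omega=(bn,\,-abs/\omega,\,\Omega_3)$, where
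\begin{equation}\label{eq:O3}
\Omega_3=\omega+\frac{b\kappa s}{\omega}=1+b(\kappa s-\beta)+b^2\Big(\beta\kappa s-\frac{1+\beta^2}2\Big)+O(b^3).
\end{equation}
Lifting to $SL(2,\C)$, we find that the system
\[
\psi'=\frac i2\begin{pmatrix}\Omega_3&bq_+\\ bq_-&-\Omega_3\end{pmatrix}\psi,\qquad q_\pm=n\pm\frac{ias}\omega,
\]
has monodromy $\pm\mathrm{Id}$ on $[0,L]$ under \eqref{eq:conic}.

We now consider this system for all $a\in\C$ and small $b$. The symbol $O(b^l)$ stands for $b^l$ times a holomorphic function of $(a,b)$. Let $\Theta(\theta)=\int_0^\theta\Omega_3$, which does not depend on $a$. Write the solution with $\psi(0)=(1,0)$ as $(e^{i\Theta/2}\varphi_1,e^{-i\Theta/2}\varphi_2)$. Then
\begin{equation}\label{eq:phi}
\varphi_1'=\tfrac{ib}2\,q_+e^{-i\Theta}\varphi_2,\qquad \varphi_2'=\tfrac{ib}2\,q_-e^{i\Theta}\varphi_1 ,
\end{equation}
and on the curve \eqref{eq:conic},
\begin{equation}\label{eq:closing}
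\varphi_2(L)=0,\qquad e^{i\Theta(L)}\varphi_1(L)^2=1 .
\end{equation}
For small $b\ne0$, equation \eqref{eq:conic} has two distinct roots $\pm a$. So if a holomorphic function of $(a,b)$ vanishes on this curve, the same is true of its even part in $a$ and of its odd part divided by $a$.

By \eqref{eq:phi}, $\varphi_1=1+O(b^2)$ and $\varphi_2(L)=\frac{ib}2\int_0^Lq_-e^{i\Theta}+O(b^3)$. Taking even and odd parts, we see that $\int_0^Lne^{i\Theta}$ and $\int_0^Lse^{i\Theta}$ vanish to second order at $b=0$. The terms of order zero show that $n$ and $s$ are closed. The term of order $b$ in the second equation of \eqref{eq:closing} gives (a). Thus $\Theta=\theta+b\kappa\,(S-S(0))+O(b^2)$, and the term of order $b$ in $\int_0^Lse^{i\Theta}$ shows that $\kappa Ss$ is closed. Since $S$ is closed, (c) follows.

Finally, for a real closed $f$,
\[
\int_0^Lf(\theta)e^{-i\theta}\int_0^\theta f(\tau)e^{i\tau}\,d\tau\,d\theta=-iL\,W(f).
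\]
Hence, by \eqref{eq:phi}, the even part of $\varphi_1(L)^2$ is $1+\frac{iL}2b^2\big(W(n)+a^2W(s)\big)+O(b^3)$. By \eqref{eq:O3} and (a), $e^{i\Theta(L)}=1-\frac{iL}2b^2(1-\beta^2)+O(b^3)$. Insert these expansions in \eqref{eq:closing} and let $b\to0$. Since $a^2\to cr^2$, we obtain (b).
\end{proof}

By \eqref{eq:WGR}, $W$ can be positive on functions of mean zero, because of the mode $m=1$. The next two lemmas give conditions that control this mode.

\begin{lemma}\label{lem:self}
Let $\sigma$ be a smooth closed vector-valued function with $\sigma_0=0$ and $\sigma\not\equiv0$, and let $S$ be a primitive of $\sigma$. If $S\cdot\sigma$ is closed, then
\[
|\sigma_1\cdot\sigma_1|<\tfrac13|\sigma_1|^2+2R(\sigma).
\]
In particular, if $\sigma$ is scalar, then $W(\sigma)<0$.
\end{lemma}

\begin{proof}
The function $|S|^2$ is closed, since its derivative is. The equation $(|S|^2)_2=0$ reads
\begin{equation}\label{eq:self}
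\sigma_1\cdot\sigma_1=2\sum_{m\ge1}\frac{\sigma_{m+2}\cdot\overline{\sigma_m}}{m(m+2)} .
\end{equation}
Therefore
\[
|\sigma_1\cdot\sigma_1|\le\sum_{m\ge1}\frac{|\sigma_m|^2+|\sigma_{m+2}|^2}{m(m+2)}=\tfrac13|\sigma_1|^2+2R(\sigma).
\]
Equality would give $|\sigma_m|=|\sigma_{m+2}|$ for all $m\ge1$, hence $\sigma\equiv0$. In the scalar case $|\sigma_1\cdot\sigma_1|=|\sigma_1|^2$, and the last assertion follows from \eqref{eq:WGR}.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $n,\sigma$ be smooth real closed functions with $G(n)<0$, $\sigma_0=0$ and $\sigma\not\equiv0$, and let $S$ be a primitive of $\sigma$. If $nS$ is closed, then $W(\sigma)<0$.
\end{lemma}

\begin{proof}
The equation $(nS)_2=0$ reads $\sum_{m\ge1}\frac1m(n_{2-m}\sigma_m-n_{2+m}\overline{\sigma_m})=0$. By the Cauchy--Schwarz inequality,
\[
(|n_1|-|n_3|)\,|\sigma_1|\le\sqrt{F\,R(\sigma)},\qquad F:=\sum_{m\ge3}\frac{m^2-4}{m^2}\big(|n_{m-2}|+|n_{m+2}|\big)^2 .
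\]
Using $(y+z)^2\le\frac{2m}{m+2}y^2+\frac{2m}{m-2}z^2$ and $n_2=0$, we get
\begin{align*}
F&\le\sum_{m\ge3}\Big(\frac{2(m-2)}m|n_{m-2}|^2+\frac{2(m+2)}m|n_{m+2}|^2\Big)\\
&\le\frac23|n_1|^2+\frac65|n_3|^2+\sum_{m\ge4}\frac{4m^2}{m^2-4}|n_m|^2
=4G(n)+2|n_1|^2-6|n_3|^2 .
\end{align*}
Since $F\ge0>G(n)$, it follows that $|n_1|>|n_3|$ and
\[
F<2|n_1|^2-6|n_3|^2=3(|n_1|-|n_3|)^2-(|n_1|-3|n_3|)^2 .
\]
Now $R(\sigma)>0$, for otherwise $\sigma\equiv0$. Hence $|\sigma_1|^2<3R(\sigma)$, that is, $W(\sigma)<0$.
\end{proof}

The last lemma says that the two closed curves whose velocities are $e_r$ times the nonnegative functions $1-s_0s\pm\sqrt{1-s_0^2}\,n$ have nonnegative mixed area. If these functions have period $2\pi$, the curves are convex and this is classical.

\begin{lemma}\label{lem:mixed}
If $n,s$ are real closed functions on $\T$ with $n^2+s^2\le1$, then
\[
(1-s_0^2)\,W(n)\le W(1-s_0s).
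\]
In particular, taking $s=0$, every closed $n$ with $|n|\le1$ satisfies $W(n)\le1$.
\end{lemma}

\begin{proof}
If $|s_0|=1$ both sides vanish, so after changing the sign of $s$ we may assume $0\le s_0<1$. Set
\[
\delta=1-s_0,\qquad p=\frac{1-s}\delta,\qquad U=1-s_0s=\delta(1+s_0p),\qquad g=\sqrt{1-s_0^2}\;n .
\]
Then $p\ge0$, $[p]=1$, $U\ge\delta$, $|g|\le U$ and $g^2\le(1-s_0^2)(1-s^2)\le4\delta^2p$. By \eqref{eq:iso},
\begin{equation}\label{eq:WU}
W(U)=\delta^2\big(1+2s_0+s_0^2W(p)\big)\ge\delta^2 .
\end{equation}
Suppose that $W(g)>W(U)$.

\emph{Step 1: a maximizer.} The convex set $\mathcal K$ of closed functions $f$ with $|f|\le U$ is weakly compact in $L^2$, and $W$ is weakly continuous on it. Let $f$ maximize $W$ on $\mathcal K$, so that $W(f)>W(U)>0$. If $h$ is a support function of $f$, the first variation gives $[hf]=\max_{\tilde f\in\mathcal K}[h\tilde f]$. By the Hahn--Banach theorem, this maximum is the distance from $h$ to $\operatorname{span}(\cos,\sin)$ in the norm $[\,|\cdot|\,U]$. We can therefore choose $h$ with
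\[
W(f)=[hf]=[\,|h|\,U].
\]
Then $|h|''+|h|=U$ wherever $h\ne0$. The zero set $Z$ of $h$ is neither empty nor all of $\T$, because $f\ne\pm U$ and $f\neq0$.

Call the components of $\T\setminus Z$ nodal intervals. If $(0,\ell)$ is one of them, integration against $\sin(\pi\theta/\ell)$ shows that $1-\pi^2/\ell^2>0$. So every nodal interval is longer than $\pi$. There are thus at most three, and $Z$ has equally many components.

Each component of $Z$ has length at most $\pi$. Otherwise its interior would support a smooth $\phi$ with $[\phi^2-\phi'^2]>0$. For small $\varepsilon$, the function $f+\varepsilon(\phi''+\phi)$ would lie in $\mathcal K$ and have larger $W$.

\emph{Step 2: there are three nodal intervals, and $h'=0$ on $Z$.} Call a zero of $h$ simple if $h'\ne0$ there. Let $h_U$ be a support function of $U$ and put $\eta=h_U-|h|$. Then $\eta''+\eta$ is the measure $\zeta$ that equals $U\,d\theta$ on $Z$, plus an atom of mass $-2|h'|$ at each simple zero. It annihilates $\cos$ and $\sin$. Since $\eta=h_U$ on $Z$,
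\begin{equation}\label{eq:neg}
\int\eta\,d\zeta=\int h_U\,d\zeta=\int\eta\,U\,d\theta=4\pi\big(W(U)-W(f)\big)<0 .
\end{equation}
We are free to add a combination of $\cos$ and $\sin$ to $\eta$. We also use the following consequence of the variation of constants formula: if $u=u'=0$ at a point and $u''+u\ge0$, then $u\ge0$ up to distance $\pi$ from that point.

Suppose that there are two simple zeros. There cannot be a third, since the number of sign changes is even. After a translation they bound a nodal interval $(-\alpha,\alpha)$ with $\pi/2<\alpha\le\pi$. The rest of $Z$ lies in $(\alpha+\pi,3\pi-\alpha)$, where $\cos\theta>0$. Since $\cos\alpha<0$, we get $\int\cos\theta\,d\zeta>0$, which is impossible.

Suppose that there is exactly one simple zero, say $0$. The rest of $Z$ lies in $(\pi,3\pi)$. Normalize $\eta=0$ on $[0,\pi]$. Then $\eta=2|h'(0)|\sin\theta$ on $[3\pi,4\pi]$. Hence $\eta\ge0$ on $[\pi,2\pi]$, and $\eta\ge2|h'(0)|\sin\theta\ge0$ on $[2\pi,3\pi]$. This contradicts \eqref{eq:neg}.

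So there is no simple zero, and $\zeta\ge0$. If there are at most two nodal intervals, normalize $\eta=0$ on one of them. All of $Z$ is within distance $\pi$ of this interval, so $\eta\ge0$ on $Z$. This again contradicts \eqref{eq:neg}.

\emph{Step 3: conclusion.} Write the nodal intervals as $I_l=(\theta_l-\alpha_l,\theta_l+\alpha_l)$, $l=1,2,3$, where $\pi/2<\alpha_l<\pi$ and $\sum\alpha_l\le2\pi$. Define
\[
\chi_l=1-\frac{\cos(\theta-\theta_l)}{\cos\alpha_l}\ \text{ on }I_l,\qquad \chi_l=0\ \text{ elsewhere},\qquad \chi=\chi_1+\chi_2+\chi_3 .
\]
These functions are Lipschitz and nonnegative. Since $\alpha-\tan\alpha$ is convex and decreasing on $(\pi/2,\pi)$,
\[
[\chi]=\frac1{2\pi}\sum_l(\alpha_l-\tan\alpha_l)\ge1+\frac{3\sqrt3}{2\pi}>\frac74 .
\]
As $h=h'=0$ at the ends of $I_l$, we have $\int_{I_l}U\cos(\theta-\theta_l)=0$. So $[\chi U]\le[U]$, that is, $[\chi]+s_0[\chi p]\le1+s_0$. This gives $s_0(1-[\chi p])>\frac34$, and hence $[\chi p]<\frac14$.

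The bilinear form $B(u,v)=[uv-u'v']$ on $H^1(\T)$ has positive index three, corresponding to the modes $m=0,\pm1$. The $\chi_l$ are $B$-orthogonal and $B(\chi_l,\chi_l)=[\chi_l]>0$. So $B\le0$ on their orthogonal complement. A support function $h_g$ of $g$ satisfies $B(h_g,\chi_l)=[g\chi_l]$. Therefore
\[
W(g)=B(h_g,h_g)\le\sum_l\frac{[g\chi_l]^2}{[\chi_l]}\le[\chi g^2]\le4\delta^2[\chi p]<\delta^2 .
\]
By \eqref{eq:WU}, this contradicts $W(g)>W(U)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

We keep the notation of Section~\ref{sec:prelim}. Since $n$ is continuous and $n^2=1-|s|^2$, the function $n$ is constant as soon as $|s|$ is. So we only have to determine $s$.

\begin{proposition}\label{prop:min}
Theorem~\ref{thm:C} holds if $x$ is minimal.
\end{proposition}

\begin{proof}
\emph{The case $c\le0$.} The coordinates $x_\alpha$, $\alpha\ge3$, satisfy $\Delta x_\alpha+2c\,x_\alpha=0$ and vanish on $\partial M$. By the maximum principle they vanish on $M$, so $s=0$.

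\emph{The case $c=1$, $\kappa=0$.} Here we use the quartic differential, as in \cite{FS}. Identify $M$ conformally with $\{|z|\le1\}$ and let $\II$ be the second fundamental form. By the Codazzi equation, $\Phi=\II(\partial_z,\partial_z)\cdot\II(\partial_z,\partial_z)$ is holomorphic. The boundary is a great circle, so $\II(t,t)=\II(\mu,\mu)=0$ along it. On $|z|=1$ the vector $z\partial_z$ is a positive multiple of $\mu-it$, and so $z^4\Phi$ is a negative multiple of $|\II(t,\mu)|^2$. Being real on the boundary, $z^4\Phi$ is constant, hence zero. Thus $\nabla_t\mu=\II(t,\mu)=0$, and $s$ is constant by \eqref{eq:frame}.

\emph{The case $c=1$, $\kappa>0$.} We assume $s\not\equiv0$ and prove (b). By Lemma~\ref{lem:min}(a), \eqref{eq:WGR} and $[n^2]+[\,|s|^2]=1$,
\begin{equation}\label{eq:modal}
G(n)+\sum_{m\ge1}w_m|s_m|^2=0 .
\end{equation}
Here $w_1=(4\kappa^2-1)/3$, and $w_m\ge1$ for $m\ge3$.

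Suppose that $G(n)<0$. By Lemma~\ref{lem:min}(b), Lemma~\ref{lem:cross} applies to each nonzero component of $s$ and gives $W(s)<0$. Then $W(n)>1$ by Lemma~\ref{lem:min}(a), contrary to Lemma~\ref{lem:mixed}. So $G(n)\ge0$, and
\begin{equation}\label{eq:tail}
\sum_{m\ge3}w_m|s_m|^2\le-w_1|s_1|^2 .
\end{equation}
In particular $s_1\ne0$, which forces $k=2$, and $w_1\le0$, which means $\kappa\le\frac12$.

Suppose that $\kappa<\frac12$, so that $0<-w_1\le\frac13$. For a complex vector $v$, the Euclidean norm of the matrix $\sqrt2\operatorname{Im}(v\bar v^T)$ is $(|v|^4-|v\cdot v|^2)^{1/2}$. So Lemma~\ref{lem:min}(c) and \eqref{eq:tail} give
\[
|w_1|\,\big(|s_1|^4-|s_1\cdot s_1|^2\big)^{1/2}\le\sum_{m\ge3}\frac{w_m}m|s_m|^2\le\frac{|w_1|}3\,|s_1|^2 .
\]
Hence $|s_1\cdot s_1|\ge\frac{\sqrt8}3|s_1|^2$. On the other hand, \eqref{eq:tail} gives $R(s)\le\frac1{15}|s_1|^2$. Then Lemmas~\ref{lem:min}(b) and~\ref{lem:self} give $|s_1\cdot s_1|<\frac7{15}|s_1|^2$, a contradiction.

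Therefore $\kappa=\frac12$, that is, $\rho=\pi/3$. By \eqref{eq:tail}, $s_m=0$ for $m\ge3$, and then $s_1\cdot s_1=0$ by \eqref{eq:self}. So the real and imaginary parts of $s_1$ are orthogonal and have the same nonzero length. Since $s=2\operatorname{Re}(s_1e^{i\theta/2})$, this is (b).
\end{proof}

\begin{remark}
If $k=1$, all odd Fourier coefficients vanish. Every term of \eqref{eq:modal} is then nonnegative, and $s=0$ follows at once.
\end{remark}

\begin{proposition}\label{prop:three}
If $d=3$, then $s$ is constant.
\end{proposition}

\begin{proof}
If $H=0$, this follows from Proposition~\ref{prop:min}. Let $H\ne0$. By Lemma~\ref{lem:three}(a), $\kappa\ne0$ and $s_0=Hr/\kappa$. Put $\sigma=s-s_0$.

\emph{The case $H^2+c>0$.} Since $W(s)=s_0^2+W(\sigma)$, Lemma~\ref{lem:three}(b) becomes
\[
W(n)=1-s_0^2-cr^2W(\sigma).
\]
Also $W(1-s_0s)=(1-s_0^2)^2+s_0^2W(\sigma)$. So Lemma~\ref{lem:mixed} yields
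\[
0\le W(1-s_0s)-(1-s_0^2)W(n)=\big(s_0^2+cr^2(1-s_0^2)\big)W(\sigma)=r^2(H^2+c)\,W(\sigma).
\]
By Lemmas~\ref{lem:three}(c) and~\ref{lem:self}, this is possible only if $\sigma\equiv0$.

\emph{The case $c=-1$ and $|H|\le1$.} We use a standard comparison with umbilical surfaces. For either sign, consider the function
\[
f=\frac{|H|}\kappa\,x_0\pm\sqrt{1-s_0^2}\;x_3=\langle x,V\rangle,
\]
where $x_0,x_3$ are coordinates of $x$ and the constant vector $V$ has Lorentzian square $1-H^2$. We have $f=|H|$ on $\partial M$, and
\[
\Delta f=2f+2H\langle N,V\rangle,\qquad \langle N,V\rangle^2\le1-H^2+f^2 .
\]
Where $f>|H|$ we have $H^2(1-H^2+f^2)\le f^2$, and so $\Delta f\ge0$. By the maximum principle, $f\le|H|$ on $M$. Hence $df(\mu)=|s_0|\,n\pm\sqrt{1-s_0^2}\,s\ge0$ for both signs. This gives $s_0^2(1-s^2)\ge(1-s_0^2)s^2$, that is, $|s|\le|s_0|$. Since $s_0$ is the mean of $s$, we conclude that $s\equiv s_0$.
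\end{proof}

Theorem~\ref{thm:C} follows from Propositions~\ref{prop:min} and~\ref{prop:three}.

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

We use the reduction theorem of Chen \cite{Che} and Yau \cite[Theorem~4]{Yau}: a connected surface of $\M$ with nonzero parallel mean curvature vector is either minimal in a totally umbilical hypersurface, or has constant mean curvature in a totally umbilical submanifold of dimension three.

A complete totally umbilical submanifold of dimension at least two is again a simply connected space form. A closed curve in it has parallel curvature vector if and only if it does in $\M$, so the notion of circle is unchanged. Its totally umbilical submanifolds are totally umbilical in $\M$. After passing to such a submanifold and rescaling, we may therefore assume that $d=3$ or that $x$ is minimal. Then Theorem~\ref{thm:C} applies.

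Suppose that $x$ is minimal, and let $E\in\operatorname{span}(E_3,\dots,E_d)$ be orthogonal to all values of $s$. The function $f=\langle x,E\rangle$ solves $\Delta f+2cf=0$ with zero Cauchy data on $\partial M$. By unique continuation \cite{Aro}, $f\equiv0$. So we may assume $d=3$ in case (a) of Theorem~\ref{thm:C}, and $d=4$ in case (b). In both cases we need the following fact.

\begin{lemma}\label{lem:degree}
Let $F\colon M\to\Sp^2$ be an immersion such that $F|_{\partial M}$ is a $k$-fold covering of a smooth Jordan curve. Then $k=1$, and $F$ is a diffeomorphism onto one of the two closed regions bounded by the curve.
\end{lemma}

\begin{proof}
A collar of $\partial M$ is mapped to one side of the curve. Attach to $M$ a disk that is mapped onto the other side by a map topologically equivalent to $z\mapsto z^k$. The result is a branched covering of a sphere by a sphere, of degree $D\ge k$ and total branching order $k-1$. The Riemann--Hurwitz formula gives $2D-2=k-1$, so $D=k=1$.
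\end{proof}

\emph{Case} (a). By \eqref{eq:frame}, \eqref{eq:N} and Lemma~\ref{lem:three}(a), $\nabla_tN=-(\kappa s/r)\,t=-Ht$. So both principal curvatures equal $H$ along $\partial M$. The Hopf differential is holomorphic and vanishes on $\partial M$, hence everywhere. Thus $x$ takes values in a complete totally umbilical surface. This surface is a sphere, or it is diffeomorphic to a plane and can be regarded as an open subset of $\Sp^2$. By Lemma~\ref{lem:degree}, $k=1$ and $x$ is an embedding. Since case (b) requires $k=2$, Theorem~\ref{thm:A} is proved. We have also shown that only case (b) can occur in Theorem~\ref{thm:B}.

\emph{Case} (b). Consider the twistor fibration $\Pi\colon\C P^3\to\Sp^4$,
\[
\Pi[Z]=\frac{\big(|Z_2|^2+|Z_3|^2-|Z_0|^2-|Z_1|^2,\ 2(\bar Z_0Z_2+Z_1\bar Z_3),\ 2(\bar Z_0Z_3-Z_1\bar Z_2)\big)}{|Z|^2}.
\]
Its horizontal distribution is the kernel of $Z_0\,dZ_1-Z_1\,dZ_0+Z_2\,dZ_3-Z_3\,dZ_2$. We recall two facts from \cite{Bry}. First, an immersed horizontal holomorphic curve projects to a minimal immersion. Second, an oriented plane in $T_X\Sp^4$ determines a unique point of $\Pi^{-1}(X)$ at which its horizontal lift is a positively oriented complex line, and this point depends analytically on the plane. In this way every oriented immersed surface has a \emph{twistor lift} to $\C P^3$.

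For $\lambda>0$ the map
\[
C_\lambda(z)=[\,1:\lambda z^3:\sqrt3\,z^2:\sqrt3\,\lambda z\,]
\]
embeds $\C\cup\{\infty\}$ as a horizontal twisted cubic, and $v_\lambda=\Pi\circ C_\lambda$. So $v_\lambda$ is a minimal immersion with twistor lift $C_\lambda$. Differentiating in $|z|$ at $z=e^{i\theta/2}$, we find that its conormal has components
\[
n=\frac{\lambda^2-1}{\lambda^2+1},\qquad s=-\frac{2\lambda}{1+\lambda^2}\,e^{i\theta/2}\in\C=\R^2 .
\]
Each $n\in(-1,1)$ occurs for exactly one $\lambda$. The boundary has geodesic curvature $\kappa n/r=n/\sqrt3$, so the $v_\lambda$ are pairwise noncongruent.

By Theorem~\ref{thm:C}(b), after an isometry there is a $\lambda$ for which $x$ and $v_\lambda$ have the same position and conormal for every $\theta\in\T$. Near a boundary point, write both surfaces in a coordinate chart as graphs over the same one-sided domain of their common tangent plane. The difference $u$ of the graph functions has zero Cauchy data on the boundary arc. By the minimal surface system, $|\mathcal Lu|\le C(|u|+|Du|)$ for a scalar elliptic operator $\mathcal L$ with smooth coefficients. Aronszajn's theorem \cite{Aro} states that a solution of such an inequality that vanishes on an open set vanishes identically. Applied to the extension of $u$ by zero, it gives $u=0$.

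Hence the twistor lift $\tilde x$ of $x$ maps an open subset of $M$ into the cubic. The map $\tilde x$ is real analytic in the interior of $M$, and the cubic is an algebraic set. So $\tilde x$ maps all of $M$ into the cubic. Then
\[
\phi=C_\lambda^{-1}\circ\tilde x\colon M\to\C\cup\{\infty\}
\]
is smooth, and it is an immersion because $x=\Pi\circ C_\lambda\circ\phi$. Along $\partial M$ the oriented tangent planes of $x$ and $v_\lambda$ agree, so $\phi=e^{i\theta/2}$ there. By Lemma~\ref{lem:degree}, $\phi$ is a diffeomorphism onto one side of the unit circle. That side is $\{|z|\le1\}$, since the conormals agree. Thus $x=v_\lambda\circ\phi$, which proves Theorem~\ref{thm:B}. \qed

\begin{remark}\label{rem:k}
Theorem~\ref{thm:A} fails in $\Sp^4$ for every multiplicity $k\ge2$. Let $\varepsilon^2=(k-1)/(k+1)$. The curve $[\,1:\varepsilon z^{k+1}:\varepsilon^{-1}z^k:z\,]$, $|z|\le1$, is immersed and horizontal. Its projection is a minimal disk that is not totally geodesic, and its boundary covers $k$ times a circle of radius $\arccos(1/k)$.
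\end{remark}

\begin{thebibliography}{99}

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{Bob} A. I. Bobenko, \emph{All constant mean curvature tori in $R^3$, $S^3$, $H^3$ in terms of theta-functions}, Math. Ann. 290 (1991), 209--245.

\bibitem{Bry} R. L. Bryant, \emph{Conformal and minimal immersions of compact surfaces into the $4$-sphere}, J. Differential Geom. 17 (1982), 455--473.

\bibitem{Bue} A. Bueno, \emph{The spherical cap conjecture in homogeneous three-manifolds}, arXiv:2612.39147.

\bibitem{Che} B.-Y. Chen, \emph{On the surface with parallel mean curvature vector}, Indiana Univ. Math. J. 22 (1973), 655--666.

\bibitem{Eji} N. Ejiri, \emph{Equivariant minimal immersions of $S^2$ into $S^{2m}(1)$}, Trans. Amer. Math. Soc. 297 (1986), 105--124.

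\bibitem{Esp} J. M. Espinar, \emph{The spherical cap conjecture for immersed disks}, arXiv:2609.24766.

\bibitem{FS} A. Fraser and R. Schoen, \emph{Uniqueness theorems for free boundary minimal disks in space forms}, Int. Math. Res. Not. (2015), 8268--8274.

\bibitem{GZ} R. Gao and M. Zhu, \emph{Parallel mean curvature surfaces with constant contact angle along free boundaries}, arXiv:2601.13101.

\bibitem{GHHLW} Q. Guo, X. Huang, Y. C. Huang, F. Lin and J. Wei, \emph{On Brezis Open Problem 3.1}, arXiv:2606.08648.

\bibitem{Lop} R. L\'opez, \emph{Constant mean curvature disks with circular boundary in the $3$-sphere and in hyperbolic space}, arXiv:2609.39790.

\bibitem{LP} M. L\"uscher and K. Pohlmeyer, \emph{Scattering of massless lumps and non-local charges in the two-dimensional classical non-linear $\sigma$-model}, Nuclear Phys. B 137 (1978), 46--54.

\bibitem{MN} D. Maximo and I. Nunes, \emph{Constant mean curvature disks with circular boundary}, arXiv:2609.28929.

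\bibitem{Yau} S.-T. Yau, \emph{Submanifolds with constant mean curvature I}, Amer. J. Math. 96 (1974), 346--366.

\end{thebibliography}

\end{document}
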